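\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\tH}{\widetilde H}
\newcommand{\C}{\mathcal C}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\V}{\mathcal V}
\newcommand{\Pop}{\mathcal P}
\newcommand{\Top}{\mathcal T}
\newcommand{\mcS}{\mathcal S}
\newcommand{\mcSh}{\widehat{\mathcal S}}
\newcommand{\bD}{\overline D}
\newcommand{\hD}{\widehat D}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\KK}{\mathbb K}
\newcommand{\sC}{\mathsf C}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sfp}{\mathsf p}
\newcommand{\sfw}{\mathsf w}
\DeclareMathOperator{\Exp}{Exp}
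\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\sign}{sign}

\title[A formula for the Macdonald super nabla operator]{A formula for the Macdonald super nabla operator and its type $BC$ deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ben Dali proved that the Chapuy--Do\l{}\k{e}ga and Nazarov--Sklyanin operators generate a Heisenberg algebra, deduced an exponential formula for the Jack super nabla operator, and asked for Macdonald counterparts of both results. We establish these counterparts and extend them to a third parameter, which corresponds to Okounkov's interpolation polynomials of type $BC$ and to Koornwinder polynomials. All our operators have differential expressions in terms of a single Lax operator.

After a triangular change of generators, each operator has a Jack limit. This recovers Ben Dali's theorems, along with a one-parameter deformation of them. We also show that the family cannot be enlarged: among the operators of Chapuy--Do\l{}\k{e}ga type attached to a rational function of the content, ours are the only ones that commute.
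\end{abstract}

\maketitle

\section{Introduction}

\subsection{Macdonald polynomials and the super nabla operator}
The super nabla operator of Bergeron, Haglund, Iraci and Romero \cite{BHIR} acts on modified Macdonald polynomials by $\nabla_*\tH_\lambda=\tH_\lambda\otimes\tH_\lambda$. Ben Dali \cite{BD} studied its Jack analog through a dehomogenized version, which sends $\sJ_\lambda:=e^{\partial/\partial \sfp_1}J^{(\alpha)}_\lambda$ to $\sJ_\lambda\otimes \sJ_\lambda$. He proved that this version equals
\begin{equation}\label{eq:BD}
\exp\Big(\sum_{\ell\geq 1}\sC_{-\ell}\otimes \sC_\ell\Big).
\end{equation}
Here the $\sC_\ell$ are the Chapuy--Do\l{}\k{e}ga operators \cite{CD,BDD} and the $\sC_{-\ell}$ are built from the Nazarov--Sklyanin operators \cite{NS13}. The key fact is that the two families together form a Heisenberg algebra.

Whether these results hold for Macdonald polynomials is asked in \cite[Section 1.6]{BD}, where two obstacles are described. Experimentally, the known $(q,t)$-analogs of the Chapuy--Do\l{}\k{e}ga operators \cite{BBD} do not satisfy the required relations. Tesler's identity does give a factorization of $\nabla_*$ \cite[Appendix A]{BD}, but its factors have no Jack limit.

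We answer the question in a setting with three parameters $q,t,s$. Let $D_k$ and $\bD_k$ be the classical operators recalled in \eqref{eq:D}, and put
\[
\D^{(s)}:=D_0-D_{-1}-s\bD_0.
\]
We will see that $\D^{(s)}$ has a unique basis of eigenvectors $\J_\lambda=\J^{(s)}_\lambda$ with constant term $1$ and top homogeneous part proportional to $\tH_\lambda$. Define the operator $\G$ by
\[
\G\cdot \J_\lambda=\J_\lambda\otimes \J_\lambda .
\]
At $s=0$ we have $\J_\lambda=\tH_\lambda[X+1]$. In this case $\G$ is the dehomogenized Macdonald super nabla operator of \cite[Appendix A]{BD}, and $\nabla_*$ is its top homogeneous part. For general $s$, the coefficients of $\J_\lambda$ are Okounkov's interpolation polynomials of type $BC$, and $\G$ describes the super nabla operator of Koornwinder polynomials (Section \ref{sec:Koorn}).

\subsection{The operators \texorpdfstring{$\C_k$}{Ck}}
We identify the cell $(i,j)$ of a Young diagram with its content $z=q^{j-1}t^{i-1}$. Given a function $G$ on cells and an operator $\mathcal O$, set
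\[
\Pi_G\tH_\lambda:=\Big(\prod_{z\in\lambda}G(z)\Big)\tH_\lambda,\qquad \mathcal O^G:=\Pi_G\,\mathcal O\,\Pi_G^{-1}.
\]
Write $\partial_n:=\partial/\partial p_n$, $M_n:=(1-q^n)(1-t^n)$ and $\sigma:=s/(qt)$, and let $E$ be the degree operator. Let $\Delta_k$ act on $\tH_\lambda$ by the scalar $\sum_{z\in\lambda}(z^k-\sigma^kz^{-k})$. Finally, put
\[
G_{s,v}(z):=\Big(1-\frac vz\Big)\Big(1-\frac{s}{vz}\Big),\qquad \B(v):=\sum_{n\geq 1}\frac{p_n^{G_{s,v}}}{M_n}.
\]
For $k\geq 1$ we define
\begin{equation}\label{eq:defC}
\begin{gathered}
\C_k:=[v^k]\,\B(v),\qquad \C_0:=E-2s\frac{\partial}{\partial s}-\B(1),\\
\C_{-k}:=\frac{M_k}{k}\Big([v^{-k}]\sum_{n\geq 1}n\,\partial_n^{G_{\sigma,v}}-\Delta_k\Big),
\end{gathered}
\end{equation}
where the last sum is expanded at $v=\infty$.

These definitions use the Macdonald basis only for brevity. In Section \ref{sec:diff} we express all the $\C_k$ through one explicit operator $L$, which involves a catalytic variable. For instance, with the notation of that section,
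\begin{align}
\B(v)&=\sum_{n\geq 1}\frac{n}{M_n}\,[x^n]\log\Big(\Theta\,\big(1-xY_+G_{s,v}(L)\big)^{-1}\iota\Big),\label{eq:Bdiff}\\
\C_{-k}\big|_{s=0}&=[x^k]\log\Big((1-x)\ev\big(1-x(1-Y_-)L\big)^{-1}\iota\Big).\label{eq:Cdiff}
\end{align}

\subsection{The Heisenberg algebra and the exponential formula}

\begin{thm}[First main result]\label{thm:heis}
For all nonzero integers $k$ and $m$,
\[
[\C_m,\C_k]=\delta_{k,-m}\sign(k),\qquad [\C_0,\C_k]=k\,\C_k .
\]
\end{thm}

\begin{thm}[Second main result]\label{thm:main}
For every symmetric function $f$,
\[
\G\cdot f=\exp\Big(\sum_{k\geq 1}\C_{-k}\otimes \C_k\Big)\cdot(f\otimes 1).
\]
In particular, if $f$ is homogeneous of degree $n$, then $\nabla_*f$ is the part of bidegree $(n,n)$ of the right-hand side at $s=0$.
\end{thm}

\subsection{The Jack limit}
Our formula degenerates one operator at a time. Let $\eta$ be either $0$ or an indeterminate, and substitute
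\begin{equation}\label{eq:subs}
q=e^{-\alpha\epsilon},\qquad t=e^{\epsilon},\qquad s=\frac{\eta}{\eta-\epsilon},\qquad p_n=\frac{n\,\epsilon^{1-n}}{(1-s)^n}\,\sfp_n .
\end{equation}
The next statement uses the catalytic operators $\Lambda_Y,\Theta_Y,\mathsf Y_+$ and the signed alphabet $\mathbb D_\lambda$ of \cite{BD}. They are recalled in Section \ref{ssec:limit}.

\begin{thm}\label{thm:limit}
There is an explicit triangular change of generators from $(\C_{\pm k})_{k\geq1}$ to $(\C'_{\pm\ell})_{\ell\geq1}$ which preserves the Heisenberg relations and the sum $\sum_k\C_{-k}\otimes\C_k$, and has the following properties. As $\epsilon\to0$, each $\C'_{\pm\ell}$ has a limit $\sC_{\pm\ell}$, and the $\J_\lambda$ tend to a basis $\sJ_\lambda$. For $\ell\geq1$,
\begin{align}
\sC_\ell&=[u^\ell]\sum_{n\geq1}\frac{(-1)^n}{n\alpha}\,\Theta_Y\big(\mathsf Y_+(u+\Lambda_Y+\eta\Lambda_Y^2)\big)^n\iota,\label{eq:limpos}\\
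\sC_{-\ell}\,\sJ_\lambda&=(-1)^\ell\Big(\sum_{x\in\mathbb D_\lambda}\pm\int_0^x(y+\eta y^2)^\ell\,dy\Big)\sJ_\lambda.\label{eq:limneg}
\end{align}
The $\sC_{\pm\ell}$ satisfy the Heisenberg relations, and \eqref{eq:BD} sends $\sJ_\lambda\otimes1$ to $\sJ_\lambda\otimes\sJ_\lambda$.

For $\eta=0$ these are the operators and the basis of \cite{BD}, the operator $\epsilon\,\C_0$ tends to the operator $\sC_0$ of \cite{BD}, and Theorems \ref{thm:heis} and \ref{thm:main} degenerate to \cite[Theorems 1.1 and 1.2]{BD}.
\end{thm}

\subsection{Optimality}
Up to a conjugation, $\B(v)$ is attached to the weight $u+z+s/z$, where $u=-v-s/v$. One can try the same construction with another function of $z$, or with coefficients other than $1/M_n$. The first relations of Theorem \ref{thm:heis} then fail.

\begin{thm}\label{thm:rigid}
Let $\mathbb F$ be a field containing $\QQ(q,t)$. Let $\omega_1,\omega_2,\ldots\in\mathbb F^\times$, and let $\psi\in\mathbb F(z)$ be nonconstant, with no pole at a cell. The operators
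\[
\mathcal A_\ell:=[u^\ell]\sum_{n\geq1}\omega_n\,\Pi_{u+\psi}\,p_n\,\Pi_{u+\psi}^{-1},\qquad \ell\geq1,
\]
commute pairwise if and only if $\psi(z)=az+b+c/z$ and $\omega_n=\omega\theta^n/M_n$ for some constants $a,b,c,\omega,\theta$.
\end{thm}

\subsection{Earlier work and open problems}
Our strategy follows \cite{BD}: we transfer the action of the operators to the shape $\lambda$, on which they become multiplications and derivatives. Several ingredients have close relatives in the literature.

At $s=0$, the map $\V$ of Section \ref{ssec:V} is essentially the operator in Tesler's identity \cite{GHT}, and Proposition \ref{prop:key} is a form of the five-term relation of Garsia and Mellit \cite{GM}. The creation formula \eqref{eq:creation} is then a variant of that of Ben Dali and D'Adderio \cite{BDA}. The product dual to $\nabla_*$ is studied by Thibon \cite{Th} in terms of shifted Macdonald polynomials.

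For general $s$, the case $j=1$ of \eqref{eq:creation} amounts to Okounkov's combinatorial formula \cite{Ok}. Propositions \ref{prop:creation} and \ref{prop:neg} are operator counterparts of the bulk branching and Pieri rules of Rains \cite{Ra}. We derive both from one short computation. Theorem \ref{thm:rigid} is in the spirit of Okounkov's characterization of interpolation polynomials \cite{Ok2}.

The operator $L$ is a version of the Lax operator of Nazarov and Sklyanin \cite{NS15}. Its spectrum (Lemma \ref{lem:spec}) was found by Mickler and Moll \cite{MM} in the Jack case and by Mickler \cite{Mi} in the Macdonald case. We include a proof in our conventions. Words in $L$ and $Y_\pm$ are closely related to Negu\c{t}'s elements \cite{Ne} and to the path operators of \cite{BBD}.

Like \eqref{eq:BD}, our formula contains signs. It does not settle the Matching-Jack conjecture \cite{GJ} or the positivity conjectures of \cite{BD}.

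\subsection{Outline of the paper}
Section \ref{sec:prel} collects standard facts. The basis $\J_\lambda$ is constructed in Section \ref{sec:J}, and the differential expressions are obtained in Section \ref{sec:diff}. The four theorems are proved in Section \ref{sec:proofs}. Section \ref{sec:Koorn} treats Koornwinder polynomials.

\section{Preliminaries}\label{sec:prel}

\subsection{Partitions}
Put $M:=M_1$. A bar over a rational function of $q,t$ inverts both variables, so that $\overline M=M/(qt)$. For a partition $\lambda$, let
\begin{equation}\label{eq:A}
A_\lambda:=1-M\sum_{z\in\lambda}z=\sum_{z\text{ addable}}z-qt\sum_{z\text{ removable}}z.
\end{equation}
The $A_\lambda$ are pairwise distinct, and $\lambda$ has one more addable cell than removable cells. For $m\geq\lambda_1$, let $(m^j,\lambda)$ be obtained by placing $j$ rows of length $m$ before $\lambda$. Then
\begin{equation}\label{eq:rows}
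A_{(m^j,\lambda)}=t^jA_\lambda+(1-t^j)q^m .
\end{equation}

\subsection{Symmetric functions and plethystic notation}
Let $\KK:=\QQ(q,t,s)$ and $\mcS:=\KK[p_1,p_2,\dots]$, and let $\mcSh$ be the completion of $\mcS$ with respect to the degree. An operator whose homogeneous components have degrees bounded below acts on $\mcSh$, and is determined by its values on $\mcS$. We extend scalars when auxiliary variables appear.

In plethystic brackets, $p_n$ raises every variable and parameter to the $n$-th power, and $\Exp[Z]:=\exp\sum_n p_n[Z]/n$. The operators $\Top_Zf:=f[X+Z]$ and $\Pop_Zf:=\Exp[ZX]f$ satisfy
\begin{equation}\label{eq:TP}
\Top_{Z}\Pop_{Z'}=\Exp[ZZ']\,\Pop_{Z'}\Top_Z .
\end{equation}
We define
\begin{equation}\label{eq:D}
D(x)=\sum_{k\in\mathbb Z} D_kx^k:=\Pop_{-x}\Top_{M/x},\qquad \bD(x)=\sum_{k\in\mathbb Z}\bD_kx^k:=\Pop_x\Top_{-\overline M/x}.
\end{equation}

\subsection{Macdonald polynomials}
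We have $\tH_\lambda=t^{n(\lambda)}J_\lambda[X/(1-t^{-1});q,t^{-1}]$, where $J_\lambda$ is Macdonald's integral form. Exchanging $q$ and $t$ transposes $\lambda$. By \cite{GHT},
\begin{equation}\label{eq:eigen}
\tH_\lambda[1]=1,\qquad D_0\tH_\lambda=A_\lambda\tH_\lambda,\qquad \bD_0\tH_\lambda=\overline{A_\lambda}\,\tH_\lambda .
\end{equation}
We use the following consequences of the Pieri rules \cite[VI.6--VI.7]{Ma}, stated in the basis $\tH_\lambda$.
\begin{itemize}
\item Multiplication by a symmetric function only adds cells, and $\partial_n$ only removes cells.
\item The operator $\Pop_{x/(1-q)}$ only adds horizontal strips.
\item For every addable cell $z$, the coefficient of $\tH_{\lambda+z}$ in $p_1\tH_\lambda$ is nonzero.
\end{itemize}
If $\mathcal O$ only adds cells, then $\mathcal O^G$ is obtained by multiplying each matrix entry by the product of $G$ over the added cells. This makes sense even when $G$ has zeros. If $\mathcal O$ only removes cells, one divides by the product over the removed cells.

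It follows that for $k\geq1$ the entries of $\C_{\pm k}$ are polynomials in $s$. The components of $\C_k$ have degree at least $k$. Those of $\C_{-k}$ have degree between $-k$ and $0$, and
\begin{equation}\label{eq:lowest}
\C_{-k}=M_k\nabla^{-1}\partial_k\nabla+\text{terms of higher degree},\qquad\text{where }\nabla:=\Pi_{-z}.
\end{equation}

\section{The basis \texorpdfstring{$\J_\lambda$}{J}}\label{sec:J}

\subsection{Conjugates of \texorpdfstring{$\D^{(s)}$}{D}}

\begin{lem}\label{lem:conj}
The operator $D_{-1}$ only removes cells. If $zG(z)=az-e+c/z$, then
\[
\Pi_G^{-1}\D^{(s)}\Pi_G=[x^0]\Big((1-ax)D(x)-(s-qtcx)\bD(x)\Big)+eM\partial_1 .
\]
\end{lem}
\begin{proof}
From \eqref{eq:D} we get $D_{-1}=[D_0,\partial_1]$ and $\bD_{-1}=[\partial_1,\bD_0]$. By \eqref{eq:eigen}, the entries of $D_{-1}$ and $-qt\bD_{-1}$ from $\lambda$ to $\lambda-z$ are those of $M\partial_1$, multiplied by $z$ and by $z^{-1}$ respectively. Hence
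\[
\Pi_G^{-1}D_{-1}\Pi_G=aD_{-1}-eM\partial_1-qtc\,\bD_{-1}.
\]
The operators $D_0$ and $\bD_0$ commute with $\Pi_G$, and the formula follows.
\end{proof}

Thus $\D^{(s)}$ is triangular for the inclusion of diagrams. Its eigenvalues $A_\lambda-s\overline{A_\lambda}$ are distinct, also at $s=0$. Each has a one-dimensional eigenspace in $\mcS$. This space is spanned by a combination of the $\tH_\mu$ with $\mu\subseteq\lambda$, in which $\tH_\lambda$ occurs.

\subsection{The creation operator}
For variables $r$ and $v$, define
\[
\Gamma(r,v):=\big(\Pop_{(1-r)/M}\big)^{G_{s/r,v}}\;r^E .
\]
Its entries are polynomials in $s$, $r^{\pm1}$ and $v^{\pm1}$.

\begin{lem}\label{lem:inter}
We have
\[
\D^{(s)}\,\Gamma(r,v)=\Gamma(r,v)\Big(r\,\D^{(s/r^2)}+(1-r)\Big(v+\frac{s}{rv}\Big)\Big).
\]
\end{lem}
\begin{proof}
Put $R:=\Pop_{(1-r)/M}\,r^E$. By \eqref{eq:TP},
\begin{align*}
(1-x)D(x)\,R&=R\,(r-x)D(x/r),\\
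(r-qtx)\bD(x)\,R&=R\,(1-qtx)\bD(x/r),\\
M\partial_1\,R&=R\,(rM\partial_1+1-r).
\end{align*}
Apply Lemma \ref{lem:conj} to $G=G_{s/r,v}$, for which $a=1$, $e=v+s/(rv)$ and $c=s/r$. Note that $s-qtcx=c(r-qtx)$. Replacing $x$ by $rx$ does not change a constant term, so
\begin{align*}
\Pi_G^{-1}\D^{(s)}\Pi_G\,R
&=R\Big(r[x^0]\Big((1-x)D(x)-\Big(\frac s{r^2}-qtcx\Big)\bD(x)\Big)+reM\partial_1+(1-r)e\Big)\\
&=R\Big(r\,\Pi_G^{-1}\D^{(s/r^2)}\Pi_G+(1-r)e\Big).
\end{align*}
Since $\Gamma(r,v)=\Pi_GR\,\Pi_G^{-1}$, this is the claim.
\end{proof}

\begin{prop}\label{prop:creation}
The operator $\D^{(s)}$ has a unique eigenvector $\J^{(s)}_\lambda\in\mcS$ with eigenvalue $A_\lambda-s\overline{A_\lambda}$ and constant term $1$. It is a polynomial in $s$, and $\J_\lambda^{(0)}=\tH_\lambda[X+1]$. For $j\geq1$ and $m\geq\lambda_1$,
\begin{equation}\label{eq:creation}
\J^{(s)}_{(m^j,\lambda)}=\Gamma(t^j,q^m)\,\J_\lambda^{(s/t^{2j})}.
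\end{equation}
The top homogeneous part of $\J^{(s)}_\lambda$ is $c_\lambda(s)\tH_\lambda$, where
\begin{equation}\label{eq:lead}
c_\lambda(s)=\prod_{(i,j)\in\lambda}\big(1-s\,q^{1-j-\lambda_i}\,t^{1-i-\lambda'_j}\big).
\end{equation}
\end{prop}
\begin{proof}
We have $\J_\emptyset=1$. Suppose that $\J^{(s)}_\lambda$ exists and is a polynomial in $s$, and let $F\in\mcSh$ be the right-hand side of \eqref{eq:creation}. The operator $\Pop_{(1-t^j)/M}=\prod_{0\leq i<j}\Pop_{t^i/(1-q)}$ adds at most $j$ rows. The weight $G_{s/t^j,q^m}$ vanishes at the cell $(1,m+1)$, which lies outside $\lambda$. So $F$ involves only diagrams with at most $\ell(\lambda)+j$ rows and $m$ columns, and $F\in\mcS$.

The constant term of $F$ is $1$. By Lemma \ref{lem:inter} and \eqref{eq:rows}, $F$ is an eigenvector for the eigenvalue attached to $(m^j,\lambda)$. By induction this proves existence, polynomiality and \eqref{eq:creation}. Since $\Top_1D(x)=(1-x)D(x)\Top_1$, we have $\D^{(0)}=\Top_1D_0\Top_{-1}$. With \eqref{eq:eigen} this gives $\J^{(0)}_\lambda=\tH_\lambda[X+1]$.

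For the last claim, let $c_\lambda(s)$ denote the coefficient of $\tH_\lambda$ in $\J_\lambda^{(s)}$, and take $\mu=(m,\lambda)$. The only $\nu\subseteq\lambda$ for which $\mu/\nu$ is a horizontal strip is $\nu=\lambda$. The cells of $\mu/\lambda$ are $q^{j-1}t^{\mu'_j-1}$ for $1\leq j\leq m$. Hence $c_\mu(s)$ equals $c_\lambda(s/t^2)\prod_{j\leq m}(1-sq^{1-j-m}t^{-\mu'_j})$ times a factor independent of $s$. Setting $s=0$ shows that this factor is $1$, and \eqref{eq:lead} follows by induction.
\end{proof}

\subsection{The action of \texorpdfstring{$\C_{-k}$}{C(-k)}}
For $k\geq1$, put
\begin{equation}\label{eq:gamma}
\gamma_k(\lambda)=\gamma_k^{(s)}(\lambda):=\frac1k\,p_k\big[(A_\lambda-1)-s(\overline{A_\lambda}-1)\big]=-\frac{M_k}{k}\sum_{z\in\lambda}\big(z^k-\sigma^kz^{-k}\big).
\end{equation}

\begin{prop}\label{prop:neg}
For $k\geq 1$ we have $\C_{-k}\J_\lambda=\gamma_k(\lambda)\J_\lambda$. In particular, the $\C_{-k}$ commute pairwise and annihilate $1$.
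\end{prop}
\begin{proof}
For variables $a$ and $b$, let $F_{a,b}(z):=-(1-az)(1-\sigma b/z)/z$. By Lemma \ref{lem:conj},
\[
\D_{a,b}:=\Pi_{F_{a,b}}^{-1}\D^{(s)}\Pi_{F_{a,b}}=[x^0]\Big((1-ax)D(x)-s(1-bx)\bD(x)\Big)+(1+\sigma ab)M\partial_1 .
\]
By \eqref{eq:TP},
\[
\Top_{a-b}D(x)=\frac{1-ax}{1-bx}D(x)\Top_{a-b},\qquad \Top_{a-b}\bD(x)=\frac{1-bx}{1-ax}\bD(x)\Top_{a-b}.
\]
Therefore $\Top_{a-b}\D_{b,a}=\D_{a,b}\Top_{a-b}$. In other words, $\Pi_{F_{a,b}}\Top_{a-b}\Pi_{F_{b,a}}^{-1}$ commutes with $\D^{(s)}$.

Apply $a\,\partial/\partial a$ to this operator and set $a=b=1/v$. Since $\Top_{a-b}=\exp\sum_n(a^n-b^n)\partial_n$ and $F_{a,a}=aG_{\sigma,1/a}$, the result is
\[
\sum_{n\geq1}n\,\partial_n^{G_{\sigma,v}}-\sum_{k\geq1}v^{-k}\Delta_k=\sum_{k\geq1}\frac{k}{M_k}\,v^{-k}\,\C_{-k}.
\]
So $\C_{-k}$ commutes with $\D^{(s)}$. It preserves $\mcS$, so each $\J_\lambda$ is an eigenvector. The eigenvalue can be read on the top homogeneous part, where $\C_{-k}$ acts through its degree zero component $-M_k\Delta_k/k$.
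\end{proof}

\section{Differential operators}\label{sec:diff}

\subsection{The Lax operator}
Let $w$ be a catalytic variable of degree $1$. Let $\iota:\mcS\to\mcS[w]$ be the inclusion and $\ev:\mcS[w]\to\mcS$ the evaluation at $w=0$. Let $Y_+$ be the multiplication by $w$, and put $Y_-F:=(F-\ev F)/w$. For $f\in\mcS$ and $j\geq0$, define
\[
\Theta(w^jf):=h_jf,\qquad L(w^jf):=(qt)^j\sum_{i\geq0}w^iD_{j-i}f .
\]
If $[\,\cdot\,]_{\geq0}$ discards the negative powers of $w$, then
\begin{equation}\label{eq:L}
LF=\big[\Pop_{-1/w}\Top_{Mw}(qt)^{w\partial_w}F\big]_{\geq0},\qquad
L^{-1}F=(qt)^{-w\partial_w}\Top_{-Mw}\big[\Pop_{1/w}F\big]_{\geq0}.
\end{equation}
The operator $L$ preserves the degree, and $\Theta=\ev L^{-1}$. By the definition of $L$, the operator $LY_+-qtY_+L$ takes its values in $\mcS$. Applying $\Theta$ to it and using $\Theta LY_+=\ev Y_+=0$, we find
\begin{equation}\label{eq:LY}
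LY_+=qt\,(1-\iota\Theta)\,Y_+L .
\end{equation}
We extend $D_0$ to an operator $\hD$ on $\mcS[w]$ by the rules
\begin{equation}\label{eq:hD}
\hD\iota=\iota D_0,\qquad \hD Y_+=Y_+(\hD-ML).
\end{equation}

\begin{lem}\label{lem:hD}
We have $\Theta\hD=D_0\Theta$ and $\hD L=L\hD$.
\end{lem}
\begin{proof}
All fractions below are expanded as series in $a$ and $w$. For $f\in\mcS$, the rules \eqref{eq:hD} give
\begin{equation}\label{eq:hDgen}
\hD\frac{f}{1-aw}=\frac1{1-aw}[x^0]\Big(1-\frac{Maw}{(1-xw)(1-qta/x)}\Big)D(x)f .
\end{equation}
We will use the identity
\[
\Exp[Ma/x]=1+\kappa,\qquad\text{where }\kappa:=\frac{Ma/x}{(1-a/x)(1-qta/x)}.
\]
The map $\Theta$ sends $f/(1-aw)$ to $\Pop_af$, and $wf/((1-aw)(1-xw))$ to $(\Pop_x-\Pop_a)f/(x-a)$. So it sends \eqref{eq:hDgen} to
\[
[x^0]\big((1+\kappa)\Pop_a-\kappa\Pop_x\big)D(x)f .
\]
The series $\kappa\Pop_xD(x)=\kappa\Top_{M/x}$ contains only negative powers of $x$. The remaining term is $D_0\Pop_af$, by \eqref{eq:TP}. This proves the first relation.

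Next, $L\iota f=[a^0]\,D(a)f/(1-aw)$. Using \eqref{eq:hDgen} with $D(a)f$ in place of $f$, we get
\[
(\hD L-L\hD)\iota f=[x^0a^0]\,\frac{w\,(a-x)(1+\kappa)}{(1-aw)(1-xw)}\,D(x)D(a)f .
\]
By \eqref{eq:TP}, the product $(1+\kappa)D(x)D(a)=\Pop_{-x-a}\Top_{M/x+M/a}$ is symmetric in $x$ and $a$. The whole expression is therefore antisymmetric, and its constant term is zero. So $[\hD,L]\iota=0$.

Finally, $\hD$ commutes with $\iota\Theta$ by the first relation. Then \eqref{eq:LY} and \eqref{eq:hD} give $[\hD,L]Y_+=qt(1-\iota\Theta)Y_+[\hD,L]$. By induction on $j$, the commutator $[\hD,L]$ vanishes on $w^j\mcS$.
\end{proof}

\begin{lem}\label{lem:spec}
The space $\mcS[w]$ is the direct sum of the eigenspaces $W_\mu:=\ker(\hD-A_\mu)$. The space $W_\mu$ has a basis $(f_{\mu,z})$, indexed by the addable cells of $\mu$, with $Lf_{\mu,z}=zf_{\mu,z}$. It has a second basis, made of $\tH_\mu$ and the vectors $Y_+f_{\mu-z,z}$ for $z$ removable.
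\end{lem}
\begin{proof}
We use induction on the degree. By \eqref{eq:hD}, $Y_+f_{\lambda,z}$ is an eigenvector of $\hD$ with eigenvalue $A_\lambda-Mz=A_{\lambda+z}$. Since $\mcS[w]=\mcS\oplus Y_+\mcS[w]$, this gives the decomposition and the second basis in the next degree. In particular, $\dim W_\mu$ is the number of addable cells of $\mu$.

By Lemma \ref{lem:hD}, $L$ preserves $W_\mu$. Let $\chi$ be its characteristic polynomial there. On $W_\mu$ we have $\Theta Y_+L=M^{-1}(A_\mu-D_0)\Theta Y_+$. Hence $\chi(M^{-1}(A_\mu-D_0))$ annihilates $\Theta Y_+\tH_\mu=p_1\tH_\mu$. Every $\tH_{\mu+z}$ occurs in $p_1\tH_\mu$, so $\chi(z)=0$ for every addable cell $z$. By the dimension count these are all the roots of $\chi$, and they are simple.
\end{proof}

\subsection{Differential expressions for the operators \texorpdfstring{$\C_k$}{Ck}}

\begin{thm}\label{thm:diff}
Let $G$ be a rational function with no zero or pole at a cell. Then
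\begin{align}
\sum_{n\geq1}\frac{x^n}{n}\,p_n^G&=\log\Big(\Theta\big(1-xY_+G(L)\big)^{-1}\iota\Big),\label{eq:d1}\\
-\sum_{n\geq1}M_nx^n\,\partial_n^G&=\log\Big(\ev\big(1-qtx\,G(L)^{-1}Y_-\big)^{-1}L^{-1}\iota\Big),\label{eq:d2}\\
-\sum_{k\geq1}\frac{M_kx^k}{k}\Delta_k&=\log\Big(\ev\frac{1-x}{1-xL}\,\iota\Big)-\log\Big(\Theta\,\frac{1-sx}{1-sxL^{-1}}\,\iota\Big).\label{eq:d3}
\end{align}
Moreover, \eqref{eq:Bdiff} and \eqref{eq:Cdiff} hold.
\end{thm}
\begin{proof}
For $G=1$, the arguments of the logarithms in \eqref{eq:d1} and \eqref{eq:d2} are $\Pop_x$ and $\Top_{-Mx}$, by the definition of $\Theta$ and by \eqref{eq:L}. So both formulas hold in this case. Extend $\Pi_G$ to $\mcS[w]$ by letting it act on $W_\mu$ as $\prod_{z\in\mu}G(z)$. The extension commutes with $L$, $\iota$, $\ev$ and $\Theta$. The two bases of Lemma \ref{lem:spec} show that
\[
\Pi_GY_+\Pi_G^{-1}=Y_+G(L),\qquad \Pi_GY_-\Pi_G^{-1}=G(L)^{-1}Y_- .
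\]
Conjugating the case $G=1$ proves \eqref{eq:d1} and \eqref{eq:d2}, and hence \eqref{eq:Bdiff}.

Consider the matrix of $L$ in the second basis of $W_\mu$. By \eqref{eq:LY}, deleting the row and the column of $\tH_\mu$ leaves a diagonal matrix with entries $qtz$, for $z$ removable. Cramer's rule and \eqref{eq:A} give
\begin{equation}\label{eq:NS}
\ev(1-xL)^{-1}\tH_\mu=\frac{\prod_{z\text{ removable}}(1-qtzx)}{\prod_{z\text{ addable}}(1-zx)}\,\tH_\mu=\Exp[xA_\mu]\,\tH_\mu .
\end{equation}
In the same way, $\Theta(1-xL^{-1})^{-1}=\ev(L-x)^{-1}$ acts on $\tH_\mu$ by a constant multiple of $\Exp[x\overline{A_\mu}]$. The constant is $1$ because $\Theta\iota=1$. Together with \eqref{eq:gamma}, these two evaluations prove \eqref{eq:d3}.

Finally, $\Top_1D_k\Top_{-1}=D_k-D_{k-1}$, so $\Top_1L\Top_{-1}=(1-Y_-)L$. By \eqref{eq:NS} and Proposition \ref{prop:neg}, both sides of \eqref{eq:Cdiff} act on $\Top_1\tH_\mu$ by $p_k[A_\mu-1]/k$.
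\end{proof}

Substituting \eqref{eq:d1}--\eqref{eq:d3} into \eqref{eq:defC} expresses each homogeneous component of $\C_{\pm k}$ as a finite combination of words in $L^{\pm1}$, $Y_\pm$, $\Theta$, $\ev$ and $\iota$.

\section{Proof of the main results}\label{sec:proofs}

\subsection{A Tesler identity of type \texorpdfstring{$BC$}{BC}}\label{ssec:V}
Let $\xi_1,\xi_2,\dots$ be variables with $\deg\xi_k=k$. We write $E$ for their degree operator too. Let $\ct:\mcSh\to\KK$ be the constant term, and define
\[
\V=\V^{(s)}:\mcSh\to\KK[[\xi_1,\xi_2,\dots]],\qquad \V f:=\ct\Big(\exp\Big(\sum_{k\geq1}\xi_k\C_{-k}\Big)f\Big).
\]
Let $f$ be homogeneous of degree $n$. By \eqref{eq:lowest}, $\V f$ has no term of degree less than $n$, and its part of degree $n$ is $\nabla f$ evaluated at $p_k=M_k\xi_k$. Hence $\V$ is an isomorphism, and the entries of $\V$ and $\V^{-1}$ are polynomials in $s$. By Proposition \ref{prop:neg},
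\begin{equation}\label{eq:V}
\V\,\C_{-k}\V^{-1}=\frac{\partial}{\partial\xi_k},\qquad \V\J_\lambda=\exp\Big(\sum_{k\geq1}\gamma_k(\lambda)\xi_k\Big).
\end{equation}
Put $\phi_k(s,v):=v^k+s^kv^{-k}-1-s^k$.

\begin{prop}\label{prop:key}
For variables $r$ and $v$,
\[
\V^{(s)}\,\Gamma(r,v)=\exp\Big(\sum_{k\geq1}\frac{1-r^k}{k}\,\phi_k(s/r,v)\,\xi_k\Big)\,r^E\,\V^{(s/r^2)} .
\]
\end{prop}
\begin{proof}
Fix $\lambda$ and apply both sides to $\J_\lambda^{(s/r^2)}$. On each side, the coefficient of any monomial in the $\xi_k$ is a Laurent polynomial in $r$ and $v$. So it suffices to compare the two sides at $(r,v)=(t^j,q^m)$, for all $j\geq1$ and $m\geq\lambda_1$. At such a point, \eqref{eq:rows} and \eqref{eq:gamma} give
\[
\gamma_k^{(s)}\big((m^j,\lambda)\big)=r^k\gamma_k^{(s/r^2)}(\lambda)+\frac{1-r^k}{k}\,\phi_k(s/r,v).
\]
By \eqref{eq:creation} and \eqref{eq:V}, both sides are then equal to $\V^{(s)}\J^{(s)}_{(m^j,\lambda)}$. Since the $\J_\lambda^{(s/r^2)}$ form a basis, the proposition follows.
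\end{proof}

\subsection{Proof of Theorems \ref{thm:heis} and \ref{thm:main}}
We differentiate Proposition \ref{prop:key} with respect to $r$ at $r=1$. Since $\Pop_{(1-r)/M}=1$ at $r=1$, the dependence of $G_{s/r,v}$ on $r$ does not contribute, and the derivative of $\Gamma(r,v)$ is $E-\B(v)$. The derivative of $\V^{(s/r^2)}$ is $-2s(\partial_s\circ\V-\V\circ\partial_s)$. We obtain
\begin{equation}\label{eq:master}
\V\big(E-2s\partial_s-\B(v)\big)\V^{-1}=E-2s\partial_s-\sum_{k\geq1}\phi_k(s,v)\,\xi_k .
\end{equation}
Extracting the coefficient of $v^k$, or setting $v=1$, gives
\[
\V\,\C_k\V^{-1}=\xi_k\quad(k\geq1),\qquad \V\,\C_0\V^{-1}=E-2s\partial_s .
\]
Together with \eqref{eq:V}, this proves Theorem \ref{thm:heis}. It also turns \eqref{eq:master} into
\begin{equation}\label{eq:Bexp}
\B(v)=\B(1)+\sum_{k\geq1}\phi_k(s,v)\,\C_k .
\end{equation}
Since $\V1=1$, the second identity of \eqref{eq:V} now reads
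\begin{equation}\label{eq:Jexp}
\J_\lambda=\exp\Big(\sum_{k\geq1}\gamma_k(\lambda)\,\C_k\Big)\cdot1 .
\end{equation}
The exponential in Theorem \ref{thm:main} is a finite sum in each degree of the second factor, because $\C_k$ raises the degree by at least $k$. By Proposition \ref{prop:neg} and \eqref{eq:Jexp}, it sends $\J_\lambda\otimes1$ to $\J_\lambda\otimes\J_\lambda$. This proves the formula for $\G$.

All entries are polynomials in $s$, so we may set $s=0$. Then $\G=(\Top_1\otimes\Top_1)\nabla_*\Top_{-1}$. Since $\Top_{\pm1}$ is the identity plus terms that lower the degree, the statement about $\nabla_*$ follows.\qed

\subsection{Proof of Theorem \ref{thm:limit}}\label{ssec:limit}
We make the substitution \eqref{eq:subs}, and put $\delta:=\epsilon(1-s)$ and $\sfw:=\delta w$. Call a series or an operator \emph{regular} if its coefficients in the variables $\sfp_n,\sfw$ lie in $\QQ(\alpha,\eta)[[\epsilon]]$. Its limit is its reduction modulo $\epsilon$.

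We write $\sfw^j$ for the catalytic variable $y_j$ of \cite{BD}. Then $\mathsf Y_+$ is the multiplication by $\sfw$, we have $\Theta_Y(\sfw^jf)=\sfp_jf$ for $j\geq1$, and
\[
\Lambda_Y(\sfw^jf)=\sum_{i=1}^j\sfw^{j-i}\sfp_if+\alpha\sum_{i\geq1}i\,\sfw^{j+i}\frac{\partial f}{\partial\sfp_i}+(\alpha-1)j\,\sfw^jf .
\]
The signed alphabet $\mathbb D_\lambda$ is given by $A_\lambda=\sum_{x\in\mathbb D_\lambda}\pm e^{-\epsilon x}$. Since $A_\lambda=1+O(\epsilon^2)$, it satisfies $\sum\pm1=1$ and $\sum\pm x=0$.

\smallskip
\emph{The change of generators.} We have
\begin{equation}\label{eq:phi}
\frac{1-s/x}{1-s}=1-\eta\,\frac{x-1}{\epsilon x},\qquad
\varphi(x):=\frac{x+s/x-1-s}{\delta}=\frac{x-1}{\epsilon}-\eta\,\frac{(x-1)^2}{\epsilon^2x}.
\end{equation}
Put $u:=\varphi(v)$. Then $\phi_k(s,v)$ is a polynomial in $u$ of degree $k$ without constant term. Write $-\epsilon\,\phi_k(s,v)=\sum_{\ell=1}^ka_{k\ell}u^\ell$, and define $\C'_{\pm\ell}$ by
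\[
\C'_\ell=\sum_{k\geq\ell}a_{k\ell}\,\C_k,\qquad \C_{-k}=\sum_{\ell\leq k}a_{k\ell}\,\C'_{-\ell}.
\]
The matrix $(a_{k\ell})$ is triangular and invertible. So $[\C'_{-m},\C'_\ell]=\delta_{m,\ell}$, each family is commutative, and $\sum_\ell\C'_{-\ell}\otimes\C'_\ell=\sum_k\C_{-k}\otimes\C_k$. By \eqref{eq:Bexp}, $\C'_\ell=-\epsilon[u^\ell]\B(v)$.

\smallskip
\emph{Positive indices.} We have $M_n=-\alpha n^2\epsilon^2+O(\epsilon^3)$. The three factors of $L$ in \eqref{eq:L} become
\[
\exp\Big(-\epsilon\sum_n\sfp_n\sfw^{-n}\Big),\qquad\exp\Big(\sum_n\frac{M_n}{n\epsilon}\,\sfw^n\frac{\partial}{\partial\sfp_n}\Big),\qquad e^{-(\alpha-1)\epsilon\,\sfw\partial_{\sfw}} .
\]
Hence $L=1-\epsilon\Lambda_Y+O(\epsilon^2)$. Since $G_{s,v}(z)=\delta(\varphi(z)-u)/z$, formula \eqref{eq:phi} gives
\[
Y_+G_{s,v}(L)=-\mathsf Y_+(u+\Lambda_Y+\eta\Lambda_Y^2)+O(\epsilon).
\]
For $j\geq1$ we also have $\Theta(\sfw^jf)=\delta^jh_jf=\epsilon\,\sfp_jf+O(\epsilon^2)$. The argument of the logarithm in \eqref{eq:Bdiff} is thus $1+O(\epsilon)$, and
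\begin{equation}\label{eq:Blim}
-\epsilon\,\B(v)=\sum_{n\geq1}\frac{(-1)^n}{n\alpha}\,\Theta_Y\big(\mathsf Y_+(u+\Lambda_Y+\eta\Lambda_Y^2)\big)^n\iota+O(\epsilon).
\end{equation}
So $\C'_\ell$ is regular and \eqref{eq:limpos} holds.

\smallskip
\emph{Negative indices.} The lowest component of $\C'_\ell$ has degree $\ell$, and its limit is $(-1)^\ell\sfp_\ell/(\ell\alpha)$. Therefore the series $\C'_{\rho_1}\C'_{\rho_2}\cdots1$, for all partitions $\rho$, form a topological basis of the module of regular series. The operator $\C'_{-\ell}$ annihilates $1$, so it acts on this basis as a partial derivative. Hence it is regular.

Next, \eqref{eq:gamma} and the two properties of $\mathbb D_\lambda$ give
\[
\gamma_k(\lambda)=-\epsilon\sum_{x\in\mathbb D_\lambda}\pm\int_0^x\phi_k(s,e^{-\epsilon y})\,dy .
\]
So the eigenvalue of $\C'_{-\ell}$ on $\J_\lambda$ is $\gamma'_\ell(\lambda):=\sum\pm\int_0^x\varphi(e^{-\epsilon y})^\ell\,dy$. By \eqref{eq:phi}, it is regular and tends to the scalar in \eqref{eq:limneg}. By \eqref{eq:Jexp}, $\J_\lambda=\exp(\sum_\ell\gamma'_\ell(\lambda)\C'_\ell)\cdot1$ is regular too. The Heisenberg relations, the eigenvalue equations and the exponential formula now pass to the limit.

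By the definition of Jack polynomials as limits \cite[VI.10]{Ma}, $(1-s)^{|\lambda|}\tH_\lambda$ tends to $J^{(\alpha)}_\lambda$. By \eqref{eq:lead} and \eqref{eq:phi}, $c_\lambda(s)(1-s)^{-|\lambda|}$ has a nonzero limit. The top part of $\sJ_\lambda$ is thus a nonzero multiple of $J^{(\alpha)}_\lambda$, and the $\sJ_\lambda$ form a basis.

\smallskip
\emph{The case $\eta=0$.} Here $s=0$ and $\Top_1$ tends to $e^{\partial/\partial\sfp_1}$, so $\sJ_\lambda=e^{\partial/\partial\sfp_1}J^{(\alpha)}_\lambda$. The coefficients in $u$ of the limit \eqref{eq:Blim} are by definition the operators $\sC_\ell$, $\ell\geq0$, of \cite[Section 4.1]{BD}. In particular, $\epsilon\,\C_0=\epsilon E-\epsilon\B(1)$ tends to $\sC_0$. The eigenvalue in \eqref{eq:limneg} is $(-1)^\ell p_{\ell+1}[\mathbb D_\lambda]/(\ell+1)$. This is also the eigenvalue on $\sJ_\lambda$ of the operator $\sC_{-\ell}$ of \cite[Section 4.2]{BD}, so the two operators coincide.

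It remains to recover the relations with $\sC_0$. Theorem \ref{thm:heis} and \eqref{eq:Bexp} give $[\C_0,\B(v)-\B(1)]=v\,\partial_v\B(v)-(\partial_v\B)(1)$. Since $v=1+\epsilon u$, this means that
\[
[\epsilon\,\C_0,\C'_\ell]=(\ell+1)\C'_{\ell+1}+\epsilon\ell\,\C'_\ell\qquad(\ell\geq1).
\]
The commutator $[\epsilon\,\C_0,\C'_{-m}]$ is a linear combination of the $\C'_{-\ell}$. Its coefficients are found by taking the commutator with $\C'_\ell$ and using the Jacobi identity. It equals $-m\,\C'_{-(m-1)}-\epsilon m\,\C'_{-m}$, where the first term is absent for $m=1$. At $\epsilon=0$ these are the remaining relations of \cite[Theorem 1.1]{BD}.\qed

\subsection{Proof of Theorem \ref{thm:rigid}}
Suppose first that $\psi$ and $\omega_n$ have the stated form, with $a\neq0$. Put $s=c/a$ and $u=-b-a(v+s/v)$. Then $u+\psi(z)=az\,G_{s,v}(z)$, so the series defining the $\mathcal A_\ell$ is $\omega\,\Pi_{a\theta z}\B(v)\Pi_{a\theta z}^{-1}$. By \eqref{eq:Bexp}, each $\mathcal A_\ell$ is a linear combination of the operators $\Pi_{a\theta z}\C_k\Pi_{a\theta z}^{-1}$ with $k\geq\ell$, and these commute. The case $a=0$ follows because the entries of $[\mathcal A_\ell,\mathcal A_m]$ are polynomials in $a$.

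Conversely, suppose that the $\mathcal A_\ell$ commute. The specialization $X=(t-1)x$ annihilates $\tH_\lambda$ when $\ell(\lambda)\geq2$, and sends $\tH_{(m)}$ to a nonzero multiple of $x^m$. So the $\mathcal A_\ell$ act on $\mathbb F[[x]]$. With $g_n:=(t^n-1)\omega_n$, $z=q^m$ and $\psi_i:=\psi(q^iz)$, the action is
\[
\mathcal A_\ell\,x^m=g_\ell\,x^{m+\ell}+g_{\ell+1}(\psi_0+\dots+\psi_\ell)\,x^{m+\ell+1}+\cdots .
\]
For $n\geq2$, the coefficient of $x^{m+n+1}$ in $[\mathcal A_1,\mathcal A_{n-1}]x^m=0$ gives
\begin{equation}\label{eq:rec}
g_1g_n(\psi_n-\psi_0)=g_2g_{n-1}(\psi_n+\psi_{n-1}-\psi_1-\psi_0).
\end{equation}
This holds for infinitely many values of $z$, hence identically in $z$.

For $n=3$, it is a nontrivial linear relation with constant coefficients between the functions $\psi(q^iz)$. Let $i_0$ be the largest index that occurs in it. If $\psi$ had a pole $\zeta\neq0,\infty$, we could choose it so that no $q^{-k}\zeta$ with $k\geq1$ is a pole. Then exactly one term of the relation would have a pole at $q^{-i_0}\zeta$, which is impossible. So $\psi$ is a Laurent polynomial.

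Let $z^d$, with $d\neq0$, occur in $\psi$. The coefficient of $z^d$ in \eqref{eq:rec} gives
\[
g_n(1-q^{dn})=\frac{g_2(1+q^d)}{g_1}\,g_{n-1}(1-q^{d(n-1)}).
\]
Thus $\omega_n(1-t^n)(1-q^{dn})$ is a geometric sequence. Using columns in place of rows, so is $\omega_n(1-q^n)(1-t^{dn})$. Put $f_n(q):=(1-q^{dn})/(1-q^n)$. Then $f_n(q)/f_n(t)$ is geometric, so $f_1f_3/f_2^2$ takes the same value at $q$ and at $t$. This rational function is therefore a nonzero constant. If $|d|\geq2$, it vanishes at a primitive root of unity of order $3|d|$, a contradiction. Hence $d=\pm1$, and $\omega_nM_n$ is geometric.\qed

\section{Connection to Koornwinder polynomials}\label{sec:Koorn}
Fix $N\geq1$. In this section all partitions have at most $N$ parts. For a parameter $a$, let $x_\lambda(a)$ be the point $(aq^{\lambda_i}t^{i-N})_{1\leq i\leq N}$.

Let $P^*_\mu(x;a)$ be the monic interpolation polynomial of type $BC_N$ with parameters $(q,t^{-1},a)$; see \cite{Ok} and \cite[Section 5]{Ko}. For generic $a$, it is up to a scalar the only $BC_N$-symmetric Laurent polynomial of degree at most $|\mu|$ that vanishes at $x_\lambda(a)$ for all $\lambda\neq\mu$ with $|\lambda|\leq|\mu|$. It does not vanish at $x_\mu(a)$.

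Let $K_\lambda$ be the monic Koornwinder polynomial with generic parameters $(q,t^{-1};a_1,a_2,a_3,a_4)$. Put $k_\lambda:=K_\lambda/K_\lambda(x_\emptyset(a_1))$ and $\hat a:=(a_1a_2a_3a_4/q)^{1/2}$. Okounkov's binomial formula (\cite[Section 7]{Ok}, \cite[Section 8]{Ko}) states that
\begin{equation}\label{eq:binom}
k_\lambda(x)=\sum_{\mu\subseteq\lambda}\frac{P^*_\mu(x_\lambda(\hat a);\hat a)}{P^*_\mu(x_\mu(\hat a);\hat a)}\,Q_\mu(x),\qquad Q_\mu(x):=\frac{P^*_\mu(x;a_1)}{K_\mu(x_\emptyset(a_1))}.
\end{equation}

\begin{cor}
Set $s=qt^{2N-1}/(a_1a_2a_3a_4)$. The matrix of the operator $k_\lambda\mapsto k_\lambda\otimes k_\lambda$ in the basis $(Q_\mu)$ equals the matrix of $f\mapsto\exp\big(\sum_{k\geq1}\C_{-k}\otimes\C_k\big)(f\otimes1)$ in the basis $(c_\mu(s)\tH_\mu)_{\ell(\mu)\leq N}$.
\end{cor}
\begin{proof}
We have $A_\lambda-1=(1-t)\sum_{i\leq N}(q^{\lambda_i}-1)t^{i-1}$ and $s=t^{2N-1}/\hat a^2$. So, with $x=x_\lambda(\hat a)$,
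\[
k\gamma_k(\lambda)=(1-t^k)\Big(\frac{t^{N-1}}{\hat a}\Big)^k\sum_{i=1}^N(x_i^k+x_i^{-k})+\text{a constant independent of }\lambda .
\]
By \eqref{eq:Jexp}, the coefficient of $c_\mu(s)\tH_\mu$ in $\J_\lambda$ is therefore a $BC_N$-symmetric Laurent polynomial in $x_\lambda(\hat a)$, of degree at most $|\mu|$. It vanishes unless $\mu\subseteq\lambda$, and it equals $1$ for $\lambda=\mu$. Hence it is the coefficient of $Q_\mu$ in \eqref{eq:binom}. The linear map $c_\mu(s)\tH_\mu\mapsto Q_\mu$ thus sends $\J_\lambda$ to $k_\lambda$, and Theorem \ref{thm:main} gives the result.
\end{proof}

\end{document}
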